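\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qes}[thm]{Question}
\newtheorem{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Cb}{\mathbb{C}_p^{\flat}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Et}{\widetilde{\mathbf{E}}}
\newcommand{\Es}{\mathbf{E}^{\mathrm{sep}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
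\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

\title[Sen theory for the tilt]{Sen theory for the tilt and Lubin-Tate $\Gamma$-modules without Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible continuous semilinear representations over $\Cb$ of the Galois group of a $p$-adic field. Although $\Cb$ has characteristic $p$, these representations have Sen weights in $\overline{\QQ}_p$. For $L\neq\Qp$ we prove that every $\Gamma$-module over the Lubin-Tate field of norms is triangular, and that a $\Cb$-representation descends to this field if and only if its weights vanish. We deduce a Lubin-Tate Herr complex for all $\Cb$-representations.
\end{abstract}
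\maketitle

\section{Introduction}

A $(\varphi,\Gamma)$-module in the sense of Fontaine \cite{Fo1} carries two structures. Modulo $p$, the first of them is well understood on its own: \'etale $\varphi$-modules are the Galois representations of the field of norms. This article is about the second. Let $K|\Qp$ be finite. Extension of scalars turns a $\Gamma$-module over a field of norms of $K$ into a continuous semilinear representation of $G_K$ over the tilt $\Cb$. The corresponding objects over $\Cp$ were classified by Sen and Fontaine \cite{Sen,Fo2}. Their invariant is the logarithm of the action of $\Gamma$, and this logarithm does not exist in characteristic $p$.

The action of $\Gamma$ is also where the Lubin-Tate theory \cite{KR,Sch} over a field $L\neq\Qp$ departs from the cyclotomic one. Kupferer and Venjakob \cite{KV} extended Herr's complex \cite{He} to that setting. They point out that the operator $\psi$ and its kernel, which control $\Gamma$ in the cyclotomic case, no longer behave well. Berger and Rozensztajn proved that there are no Tate traces (cf.\ \cite[\S 3.2]{BR2}), so Sen's method of descent is unavailable. In characteristic $0$ the failure of descent is detected by Sen's operator: $L$-analytic representations are overconvergent \cite{Be}, while general ones are not \cite{FX}.

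Our aim is to construct Sen weights in characteristic $p$, to classify representations by means of them, and to show that they are the exact obstruction to descent in the Lubin-Tate tower. The starting point is an analogue of the theorem of Turrittin and Levelt on formal differential equations \cite{Le}.

\begin{thma}[cf.\ Theorem \ref{tri}]
Let $k$ be a perfect field of characteristic $p$. Let $\Gamma$ be a compact $p$-adic Lie group acting continuously on $k((X))$ by $k$-automorphisms, with infinite image. Then every finite dimensional continuous semilinear representation of $\Gamma$ over $k((X))$ becomes triangular after passing to a finite extension of $k((X))$ and an open subgroup of $\Gamma$.
\end{thma}

A $\Cb$-representation of dimension one, which we call a \emph{line}, is given by a cocycle $u$. Its \emph{weight} is the Sen weight of the $\Cp$-valued cocycle $u^\sharp$. Theorem 1 implies that a $\Cb$-representation of dimension $r$ is a successive extension of lines over a finite extension of $K$. It therefore has $r$ weights in $\overline{\QQ}_p$.

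\begin{thma}[cf.\ Proposition \ref{pic} and Theorem \ref{class}]\leavevmode
\begin{enumerate}
\item The group $\Pic(K)$ of isomorphism classes of lines sits in an exact sequence
\[0\longrightarrow \Zp/\ZZ\longrightarrow\Pic(K)\xrightarrow{\ \wt\ }\{\lambda\in K\mid \Tr_{K|\Qp}\lambda=0\}\longrightarrow0.\]
\item Every $\Cb$-representation $W$ of $G_K$ has a canonical decomposition $W=\bigoplus_\lambda W_\lambda$ by weights, and $gW_\lambda=W_{g\lambda}$ for $g\in G_K$.
\item The irreducible $\Cb$-representations of $G_K$ are the $\Ind_{K(\lambda)}^K\mathcal L$, where $\mathcal L$ is a line over $K(\lambda)$ of weight $\lambda$. The pair $(\lambda,\mathcal L)$ is unique up to conjugation.
\end{enumerate}
\end{thma}

The weights can be computed without a triangulation. If one lifts the $n$-th Frobenius antecedent of $W$ to $\Cp$ in any way, then $p^n$ times the Sen weights of the lift converge to the weights of $W$ (cf.\ Theorem \ref{limit}). Frobenius multiplies weights by $p$, so the weights of a $(\varphi,\Gamma)$-module are zero.

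Theorem 2 gives irreducible $\Gamma$-modules of every rank in the cyclotomic tower. The Lubin-Tate tower is much more rigid. We write $\EE_K$ for its field of norms and $\omega\in\EE_L$ for the usual variable.

\begin{thma}[cf.\ Theorems \ref{rigid}, \ref{descent} and \ref{herr}]
Let $K|L|\Qp$ be finite with $L\neq\Qp$.
\begin{enumerate}
\item Every $\Gamma_K$-module over $\EE_K$ is triangular. Its constituents are twists of \'etale $(\varphi^f,\Gamma_K)$-modules of rank one by $p$-adic powers of $\omega$.
\item A $\Cb$-representation of $G_K$ comes from a $\Gamma_K$-module over $\EE_K$ if and only if all its weights are zero.
\item The Galois cohomology of any $\Cb$-representation of $G_K$ is computed by the Herr complex of an \'etale $(\Phi,\Gamma_K)$-module over the ring of bounded sequences in $\EE_K$. Here $\Phi$ is Frobenius composed with the shift.
\end{enumerate}
\end{thma}

To prove Theorem 1 we replace Sen's logarithm by a limit of rescaled operators $g-1$. This limit is a derivation, and it is $\Gamma$-invariant up to a $p$-adic power of $X$. Either it or its $p$-curvature yields a submodule, or Cartier descent applies and we start again. If this never stops we obtain a stratified bundle. We then use an equivariant form of the theorem of Matzat and van der Put that stratified bundles over $k((X))$ are triangular (cf.\ \cite[\S 6]{MP}). The first part of Theorem 3 rests on the descent formula for Iwasawa cohomology in \cite{Ne,KV}. For the second part we show that a representation of weight zero has a relatively compact Frobenius orbit. This allows us to descend with Frobenius instead of Tate traces, as is done for families in \cite{EG}.

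Modules without Frobenius occur in the work of Berger and Rozensztajn on decompletion \cite{BR1,BR2}. As far as we know, classifications were available only in the presence of a Frobenius (cf.\ \cite{PS}). The closest precedent for our weights is due to Asvin G \cite{As}. For a matrix of $p$-adic polynomials he proves, by a trace congruence, that the characteristic polynomials of its twisted norms at $p^n$-th roots of unity converge. He asks for a classification which would explain this (cf.\ \cite[Question 4]{As}). Theorem \ref{limit} is a convergence statement of the same kind, and Theorem 2 gives the classification modulo $p$ and over $\Cb$. The descent lemmas in \S\ref{sec:desc} are standard (cf.\ \cite{Ta,CC,BC}). We prove them because we need uniform constants.

\section{Preliminaries}

\subsection{Preparations and notations}\label{sec:not}

The prime $p$ is arbitrary. We write $x\mapsto x^\sharp$ for the multiplicative map $\Cb\to\Cp$, $\varphi$ for the $p$-th power map of $\Cb$, and $\chi$ for the cyclotomic character. Let $\eps=(1,\zeta_p,\dots)\in\Cb$. The valuation of $\Cb$ is normalized by $v(\eps-1)=1$. The valuation of a matrix is the minimum of the valuations of its entries.

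Let a profinite group $G$ act continuously on a complete valued field $E$. A \textbf{$G$-module over $E$}, or an $E$-representation of $G$, is a finite dimensional $E$-vector space with a continuous semilinear action. It is \textbf{triangular} if it has a full flag of stable subspaces. It has a stable lattice, because the stabilizer of any lattice is open. A basis gives a cocycle $U$ with $U_{gh}=U_g\,g(U_h)$, and a change of basis $B$ replaces $U_g$ by $B^{-1}U_g\,g(B)$.

We denote continuous cochains by $C^\bullet(G,N)$. As in \cite{KV}, for an equivariant endomorphism $f$ of $N$ we let $\mathcal C^\bullet_f(G,N)$ be the total complex of $f-1$ acting on $C^\bullet(G,N)$.

Let $K_\infty|K$ be either the cyclotomic tower or the Lubin-Tate tower attached to a prime element $\pi_L$ of a subfield $L\subseteq K$. Put $H_K=G_{K_\infty}$ and $\Gamma_K=G_K/H_K$. Let $\Es$ be the separable closure in $\Cb$ of $\mathbb F_p((\eps-1))$ in the first case, and of $\EE_L=k_L((\omega))$ in the second. Here $g\omega=[\chi_{\mathrm{LT}}(g)](\omega)$. We use the following facts (cf.\ \cite{Wi,Sch}).
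\begin{itemize}
\item The local field $\EE_K=(\Es)^{H_K}$ is $\Gamma_K$-equivariantly isomorphic to the field of norms of $K_\infty|K$, and $\Gamma_K$ acts faithfully on it.
\item We have $H_K=\Gal(\Es|\EE_K)$ and $\Es=\bigcup_{K'}\EE_{K'}$.
\item The field $\Et_K=(\Cb)^{H_K}$ is the closure of $\bigcup_j\EE_K^{1/p^j}$.
\end{itemize}
We add the superscript ``cyc'' when both towers occur.

\begin{lem}\label{smooth}
Let $G_K$ act semilinearly on an $\Fb$-vector space which has a nonzero vector with open stabilizer. Then some such vector spans a $G_K$-stable line.
\end{lem}
\begin{proof}
We may assume that the space is spanned by the orbit of the given vector. Inertia then acts linearly through a finite quotient. The invariants of wild inertia are nonzero and contain an eigenvector of tame inertia. Its character extends to a Kummer cocycle $g\mapsto(g\pi_K^{1/e}/\pi_K^{1/e})^j$ of $G_K$, with $p\nmid e$ and values in $\mu_e\subseteq\Fb^\times$. After twisting by the inverse cocycle the inertia invariants are nonzero. By Hilbert 90 they contain a nonzero $G_K$-invariant vector.
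\end{proof}

\subsection{Some descent lemmas}\label{sec:desc}

\begin{lem}\label{almost}
Let $H\subseteq G_K$ be a subgroup containing $H_K$ with finite index.
\begin{enumerate}
\item Let $S$ be a Banach $\Cb$-algebra with a continuous isometric semilinear action of $H$. Let $U\colon H\to\GL_r(S)$ be a continuous cocycle with $v(U_h-1)\geq a\geq2$ for all $h$. Then there is $B\in\GL_r(S)$ with $v(B-1)\geq a-1$ and $B^{-1}U_h\,h(B)=1$ for all $h$.
\item Let $N$ be a Banach $\Cb$-space with a continuous isometric semilinear action of $G_K$. Then inflation $C^\bullet(G_K/H,N^H)\to C^\bullet(G_K,N)$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H_1\subseteq H$ be open and normal. The group $H/H_1$ acts faithfully on the perfect field $(\Cb)^{H_1}$, so this field contains an element $\alpha$ of trace $1$. Replacing $\alpha$ by a $p$-power root, we may assume $v(\alpha)>-1$.

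(1) Choose $H_1$ such that $v(U_h-1)\geq a+2$ on $H_1$. Put $B_1=\sum_\sigma\sigma(\alpha)U_\sigma$, where $\sigma$ runs through representatives of $H/H_1$. Then $v(B_1-1)\geq a-1$, and $v(U_hh(B_1)-B_1)\geq a+1$ for all $h\in H$. So the change of basis $B_1$ improves $a$ to $a+1$. We iterate and take the product.

(2) Consider the discrete modules $N_b=N/\{v\geq b\}$. A cocycle of $H$ of positive degree with values in $N_{b+1}$ is inflated from some $H/H_1$. Averaging against $\alpha$ shows that it is a coboundary in $N_b$. The additive form of the argument in (1) shows that the image of $N_{b+1}^H$ in $N_b$ lifts to $N^H$.

Let $(N^H)_b$ be the image of $N^H$ in $N_b$. By the Hochschild-Serre spectral sequence for discrete modules, the maps
\[H^i(G_K/H,(N^H)_b)\longrightarrow H^i(G_K,N_b)\]
have Mittag-Leffler zero kernels and cokernels. Both systems of cochain complexes have surjective transition maps. As in \cite[\S 2.3]{KV}, their limits are therefore quasi-isomorphic.
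\end{proof}

For the rest of this subsection the tower is cyclotomic. Write $\Gamma_K=\Delta\times\gamma_0^{\Zp}$ with $\Delta$ finite, and let $H'\subseteq G_K$ be the preimage of $\Delta$. For $N$ as in Lemma \ref{almost} we obtain, functorially in $N$,
\begin{equation}\label{twoterm}
C^\bullet(G_K,N)\simeq\big[N^{H'}\xrightarrow{\gamma_0-1}N^{H'}\big].
\end{equation}

\begin{lem}\label{traces}
There are a $\Gamma_K$-stable decomposition $\Et_K=\EE_K\oplus Y$ into closed $\EE_K$-subspaces, an element $\gamma=\gamma_0^{p^n}$ and a constant $c\geq1$ with the following properties. The map $\gamma-1$ is bijective on $Y$. If $x=x'+(1-\gamma)y$ with $x'\in\EE_K$ and $y\in Y$, then $v(x')\geq v(x)-c$ and $v(y)\geq v(x)-c$.
\end{lem}
\begin{proof}
Put $E=\EE_K$. Since $\eps$ is a $p$-basis, $E=E^p\oplus E^0$ with the $\Gamma_K$-stable subspace
\[E^0=\bigoplus_{0<i<p^m,\ p\nmid i}\eps^iE^{p^m},\]
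which does not depend on $m\geq1$. For large $n$ the element $\gamma$ satisfies $v(\gamma x-x)\geq v(x)+2$ on $E$, and $\chi(\gamma)\in1+p^m\Zp^\times$ for some $m\geq 1$. For $x\in E^{p^m}$ and $p\nmid i$ we have
\[(\gamma-1)(\eps^ix)=\eps^i\big(z\gamma(x)+\gamma(x)-x\big),\qquad z=\eps^{i(\chi(\gamma)-1)}-1\in E^{p^m}.\]
Here $v(z)=p^m$, while $v(\gamma x-x)\geq v(x)+2p^m$. So $\gamma-1$ is bijective on $E^0$, and its inverse lowers valuations by at most a constant. The projections of $E$ onto $E^p$ and $E^0$ also lower valuations by at most a constant.

Transport by $\varphi^{-j}$ divides these constants by $p^j$. Hence the projections of
\[\bigcup_jE^{1/p^j}=E\oplus\bigoplus_{j\geq1}\varphi^{-j}(E^0)\]
onto its summands are uniformly bounded, and so are the inverses of $\gamma-1$ on the $\varphi^{-j}(E^0)$. We take for $Y$ the closure of $\bigoplus_{j\geq 1}\varphi^{-j}(E^0)$.
\end{proof}

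Call a continuous cocycle $U$ of $G_K$ \textbf{reduced} if it is trivial on $H_K$, has entries in $\EE_K$ and satisfies $v(U_g-1)\geq c+1$ for all $g$.

\begin{lem}\label{decomp}\leavevmode
\begin{enumerate}
\item Let $U\colon G_K\to\GL_r(\Cb)$ be a continuous cocycle with $v(U_g-1)\geq2c+2$ for all $g$. Then a change of basis in $\GL_r(\OO_{\Cb})$ makes $U$ reduced.
\item If $U,U'$ are reduced and $P\in\Mat_r(\Cb)$ satisfies $U_g\,g(P)=PU'_g$ for all $g$, then $P\in\Mat_r(\EE_K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $P\in\Mat_r(\Et_K)$ satisfies $\gamma(P)=V_1PV_2$, where $V_i\in\Mat_r(\EE_K)$ and $v(V_i-1)\geq c+1$. The $Y$-component $P'$ of $P$ satisfies the same equation. Thus $v(\gamma P'-P')\geq v(P')+c+1$, and Lemma \ref{traces} forces $P'=0$. This proves (2).

For (1), Lemma \ref{almost} lets us assume that $U$ is trivial on $H_K$ and that $v(U_g-1)\geq2c+1$. Then $U$ has entries in $\Et_K$. Suppose that $U_\gamma=V+Z$, where $V\in\Mat_r(\EE_K)$, $v(V-1)\geq c+1$ and $v(Z)\geq b\geq2c+1$. At the start this holds with $V=1$. Write $Z=Z'+(1-\gamma)T$ as in Lemma \ref{traces}. Then
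\[v\big((1+T)^{-1}U_\gamma(1+\gamma T)-(V+Z')\big)\geq b+1.\]
Iterating, we find a change of basis $B$ with $v(B-1)\geq c+1$ after which $U_\gamma$ has entries in $\EE_K$. Since $\Gamma_K$ is abelian, $\gamma(U_g)=U_\gamma^{-1}U_g\,g(U_\gamma)$. By the first paragraph every $U_g$ has entries in $\EE_K$.
\end{proof}

\subsection{Sen weights}

The Sen weights of a $\Cp$-representation are the eigenvalues of its Sen operator, normalized so that $\Cp(1)$ has weight $1$. They are additive in exact sequences and unchanged by restriction to open subgroups. Recall that $H^1(G_K,\Cp)=K\cdot\log\chi$ by \cite{Ta}. If a line has cocycle $u$ and Sen weight $\lambda$, then the class of $\log u$ is $\lambda\log\chi$.

\begin{lem}\label{sen}\leavevmode
\begin{enumerate}
\item Let $z\in\Cp$ with $|z|<1$. The Sen weights of the continuous cocycles $G_K\to1+z\OO_{\Cp}$ form a bounded set.
\item For every $r$ there is a finite extension of $K$ over which all $\Cp$-representations of $G_K$ of dimension $r$ are triangular.
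\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that the cyclotomic tower is a totally ramified $\Zp$-extension of $K$. The cocycles $\log u$ are uniformly bounded. By \cite[\S 3.2]{Ta} they are cohomologous to uniformly bounded cocycles $\Gamma_K\to\widehat{K}_\infty$. Tate's normalized trace $\widehat K_\infty\to K$ is continuous and sends such a cocycle to $\lambda\log\chi$.

(2) For a $\Cp$-representation $V$, the algebra $\Cp\otimes_K\End_{G_K}(V)$ is the commutant of the Sen operator (cf.\ \cite{Sen}). If $r>1$, there is therefore an equivariant endomorphism which is not a scalar. Its characteristic polynomial lies in $K[x]$. So one of its eigenspaces is a nonzero proper subrepresentation over an extension of degree at most $r$. By induction $V$ is triangular over an extension of degree bounded in terms of $r$. There are only finitely many such extensions.
\end{proof}

\section{$\Gamma$-modules over Laurent series fields}

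In this section $k$ is a perfect field of characteristic $p$ and $E=k((X))$, with $v(X)=1$. Let $\Gamma$ be a compact $p$-adic Lie group acting continuously on $E$ by $k$-automorphisms, with infinite image.

\subsection{Invariant derivations}

In this subsection we assume that $\Gamma$ is a uniform pro-$p$ group. The subgroups $\Gamma_n=\Gamma^{p^n}$ are then open and normal, they form a basis of neighbourhoods of $1$, and
\begin{equation}\label{unif}
[\Gamma,\Gamma_n]\subseteq\Gamma_{n+1}=\{x^p\mid x\in\Gamma_n\}
\end{equation}
(cf.\ \cite[Theorem 3.6]{DDMS}). Since $\Gamma$ is pro-$p$, we have $gX/X\in1+Xk[[X]]$. Hence $(gX/X)^s$ is defined for $s\in\Zp$.

\begin{prop}\label{der}
Let $A\neq0$ be a finite dimensional $E$-algebra on which $\Gamma$ acts continuously and semilinearly by ring automorphisms. Then there are $s\in\Zp$ and a nonzero $k$-linear derivation $D$ of $A$ such that
\begin{equation}\label{inv}
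hDh^{-1}=(hX/X)^{-s}D\qquad\text{for all }h\in\Gamma.
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal A$ be the left order of a $\Gamma$-stable lattice in $A$. It is a $\Gamma$-stable $k[[X]]$-order. Choose a basis $(e_i)$ of $\mathcal A$, and define $v$ on $A$ by the filtration $X^j\mathcal A$. For an additive operator $T$ put $w(T)=\inf_{a\neq0}(v(Ta)-v(a))$. We have $v(gf/f-1)\geq v(gX/X-1)$ for $f\in E^\times$, and therefore
\begin{equation}\label{w}
w(g-1)=\min\big(v(gX-X)-1,\ \min_iv(ge_i-e_i)\big).
\end{equation}
Put $w_n=\min_{g\in\Gamma_n}w(g-1)$. This is finite because $\Gamma_n$ acts nontrivially, and it tends to infinity by \eqref{w}. Choose $g_n\in\Gamma_n$ attaining the minimum and set
\[D_n=X^{-w_n}(g_n-1).\]
This operator preserves all $X^j\mathcal A$. By \eqref{w} it is nonzero on $\mathcal A/X^2\mathcal A$. Moreover
\[D_n(ab)=D_n(a)b+aD_n(b)+X^{w_n}D_n(a)D_n(b).\]
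Let $h\in\Gamma$. By \eqref{unif} we have $hg_nh^{-1}=g_nx^p$ with $x\in\Gamma_n$. As operators $x^p-1=(x-1)^p$, so $w(x^p-1)\geq pw_n$. Consequently
\[w\big(hD_nh^{-1}-(hX/X)^{-w_n}D_n\big)\geq(p-1)w_n.\]

Pass to a subsequence along which $w_n$ converges in $\Zp$, say to $s$. Let $S_N$ be the space of $k$-linear derivations of $\mathcal A/X^N\mathcal A$ which send $X$ into $X\mathcal A$ and satisfy \eqref{inv}. The $S_N$ form an inverse system of finite dimensional $k$-vector spaces. For fixed $N\geq2$ and large $n$, the operator $D_n$ defines an element of $S_N$ with nonzero image in $S_2$. By the Mittag-Leffler property $\varprojlim S_N\neq0$. A nonzero element of this limit is a derivation of $\mathcal A$, and it extends to $A=\mathcal A[1/X]$.
\end{proof}

The next lemma is the equivariant form of the theorem of Matzat and van der Put.

\begin{lem}\label{strat}
Let $N\neq0$ be a $\Gamma$-module over $E$. Suppose that there is a chain $N=N_0\supseteq N_1\supseteq\cdots$, where $N_n$ is a $\Gamma$-stable $E^{p^n}$-subspace with $E\otimes_{E^{p^n}}N_n=N$. Then $N$ contains a $\Gamma$-stable line.
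\end{lem}
\begin{proof}
Fix a lattice $\mathcal N\subseteq N$. For $s\in\Zp$ write $X^sN_n$ for $X^aN_n$, where $a$ is any integer congruent to $s$ modulo $p^n$. Consider the set of those $s$ for which $X^sN_n\cap\mathcal N$ has nonzero image in $\mathcal N/X\mathcal N$. It is nonempty and closed, and it decreases with $n$. Choose $s$ lying in all these sets.

The images in the finite dimensional space $\mathcal N/X\mathcal N$ have a common nonzero vector. Its preimages in the $X^sN_n\cap\mathcal N$ are decreasing closed affine subspaces of $\mathcal N$. As $\mathcal N$ is linearly compact, $S=\bigcap_nX^sN_n$ is nonzero.

Take a minimal $E$-linear relation among elements of $S$ with one coefficient equal to $1$. Each $X^sN_n$ is an $E^{p^n}$-form of $N$, so the coefficients lie in $\bigcap_nE^{p^n}=k$. Hence $S$ is finite dimensional over $k$, and in particular discrete. The continuous $k$-linear action $g*x=(gX/X)^{-s}g(x)$ preserves each $X^sN_n$. So $\Gamma$ acts on $S$ through a finite $p$-group. There is a nonzero fixed vector, and it spans a stable line.
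\end{proof}

\subsection{Triangulation}

\begin{prop}\label{csa}
Let $\Gamma$ be uniform, and let $A$ be as in Proposition \ref{der}. If $A$ is central simple over $E$ and $A\neq E$, then $A/E$ contains a $\Gamma$-stable line.
\end{prop}
\begin{proof}
Assume the contrary. The map $\ad$ identifies $A/E$ with the space of $E$-linear derivations of $A$. So no nonzero $E$-linear derivation spans a stable line.

Let $D$ be as in Proposition \ref{der}. It preserves the centre $E$ and is not $E$-linear. Since $E=E^p[X]$, we have $D(X)\neq0$. Put $\nabla=D(X)^{-1}D$. This derivation extends $d/dX$, and $\nabla^p$ is an $E$-linear derivation.

For $h\in\Gamma$ we have $h\nabla h^{-1}=u\nabla$ with $u\in E^\times$. Hochschild's formula gives
\[h\nabla^ph^{-1}=(u\nabla)^p=u^p\nabla^p+u'\nabla\]
for some $u'\in E$. Evaluating at $X$ shows that $u'=0$. Thus $E\nabla^p$ is stable, and our assumption forces $\nabla^p=0$.

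By Cartier descent (cf.\ \cite[Theorem 5.1]{Ka}) the $\Gamma$-stable subring $A_1=\ker\nabla$ satisfies $E\otimes_{E^p}A_1=A$. So $A_1$ is central simple over $E^p$, and $A_1/E^p$ contains no stable line. We may therefore repeat the argument and obtain $A\supseteq A_1\supseteq A_2\supseteq\cdots$. Now Lemma \ref{strat} applies to $N_n=A_n/E^{p^n}$ and gives a contradiction.
\end{proof}

A \textbf{finite extension} of $(E,\Gamma)$ is a pair $(E',\Gamma')$, where $E'|E$ is finite and $\Gamma'\subseteq\Gamma$ is open, together with a continuous action of $\Gamma'$ on $E'$ extending its action on $E$. We allow $E'|E$ to be inseparable.

\begin{thm}\label{tri}
Every $\Gamma$-module over $E$ becomes triangular over a finite extension of $(E,\Gamma)$.
\end{thm}
\begin{proof}
After shrinking $\Gamma'$, a finite extension again satisfies the hypotheses of this section. By induction it suffices to show that a module $M$ of rank greater than one becomes reducible. We may assume that $\Gamma$ is uniform.

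By Proposition \ref{csa} there is a nonscalar $b\in\End_E(M)$ such that $E+Eb$ is stable. Then the commutative algebra $E[b]$ is stable. Choose a maximal ideal of it, with stabilizer $\Gamma'$ and residue field $E'$. The pair $(E',\Gamma')$ is a finite extension. Let $\beta\in E'$ be the image of $b$. The kernel of $E'\otimes_EE[b]\to E'$ is $\Gamma'$-stable and is generated by $b-\beta$. Therefore $(b-\beta)(E'\otimes_EM)$ is $\Gamma'$-stable. It is nonzero because $b$ is not a scalar, and it is proper because $\beta$ is an eigenvalue of $b$.
\end{proof}

We return to the notation of \S\ref{sec:not}.

\begin{lem}\label{germ}
Let $(E',\Gamma')$ be a finite extension of $(\EE_K,\Gamma_K)$, for either tower, and embed $E'$ into $\Cb$ over $\EE_K$. There are a finite extension $K'|K$ and $j\geq0$ such that $E'\subseteq\EE_{K'}^{1/p^j}$ and $G_{K'}$ acts on $E'$ through the given action of $\Gamma'$.
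\end{lem}
\begin{proof}
Let $g\in G_K$ have image in $\Gamma'$. The given action of $g$, followed by the Galois action of $g^{-1}$, is an $\EE_K$-embedding $E'\to\Cb$. It depends continuously on $g$, and there are only finitely many such embeddings. So it is the inclusion for all $g$ in an open subgroup. The containment holds for large $K'$ and $j$, because $\Es=\bigcup\EE_{K'}$.
\end{proof}

\begin{cor}\label{pottri}
Every $\Cb$-representation $W$ of $G_K$ is triangular over a finite extension of $K$.
\end{cor}
\begin{proof}
Enlarging $K$, we may assume that $W$ has a cocycle $U$ with $v(U_g-1)\geq1$. Since $\varphi$ is an equivariant automorphism of $\Cb$, we may replace $U$ by $\varphi^m(U)$. For large $m$ this cocycle descends to $\EE_K^\cyc$ by Lemma \ref{decomp}. We conclude by Theorem \ref{tri} and Lemma \ref{germ}.
\end{proof}

\section{Sen theory for the tilt}

In this section a representation is a $\Cb$-representation, unless stated otherwise.

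\subsection{Representations of dimension one}

Put $\Pic(K)=H^1(G_K,(\Cb)^\times)$.

\begin{mydef}
The \textbf{weight} $\wt(\mathcal L)\in K$ of a line $\mathcal L$ with cocycle $u$ is the Sen weight of $u^\sharp$. The \textbf{weights} of a representation are the weights of the graded pieces of a full flag which is stable under an open subgroup.
\end{mydef}

Such a flag exists by Corollary \ref{pottri}, and the multiset of weights is well defined by the Jordan-H\"older theorem. Weights add under tensor products. Pullback by $\varphi$ multiplies them by $p$, and conjugating a line by $g$ replaces its weight $\lambda$ by $g\lambda$.

Choose $\varpi\in\Cb$ such that $\varpi^\sharp$ is a prime element of $K$. Then $g\varpi/\varpi\in\eps^{\Zp}$ for $g\in G_K$. For $s\in\Zp$ let $\langle s\rangle_K$ be the line with cocycle $(g\varpi/\varpi)^s$.

\begin{prop}\label{pic}
The sequence
\[0\longrightarrow\Zp/\ZZ\xrightarrow{s\mapsto\langle s\rangle_K}\Pic(K)\xrightarrow{\ \wt\ }K\xrightarrow{\Tr_{K|\Qp}}\Qp\]
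is exact. If $K'|K$ has ramification index $e$, then $\langle s\rangle_K$ restricts to $\langle es\rangle_{K'}$. Every line has a cocycle with values in $\mathcal U=1+\mathfrak m_{\Cb}$.
\end{prop}
\begin{proof}
The map $u\mapsto\log u^\sharp$ gives an exact sequence $0\to\Qp(1)\to\mathcal U\to\Cp\to0$ of $\Qp$-Banach spaces. Its cohomology sequence contains
\[K\xrightarrow{\delta_0}H^1(G_K,\Qp(1))\to H^1(G_K,\mathcal U)\to K\log\chi\xrightarrow{\delta_1}H^2(G_K,\Qp(1))=\Qp,\]
where the third map is given by the weight.

For $a\in1+\mathfrak m_K$ the element $\delta_0(\log a)$ is the Kummer class of $a$. So the cokernel of $\delta_0$ has dimension one, and it is spanned by the Kummer class $\kappa=[g\varpi/\varpi]$ of a prime element. This also gives the assertion about restriction. Connecting maps commute with the cup product with $\log\chi$. By local class field theory,
\[\delta_1(\log a\cdot\log\chi)=\pm\log\chi(\mathrm{rec}(a))=\pm\Tr_{K|\Qp}\log a.\]
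Hence $H^1(G_K,\mathcal U)$ is an extension of $\ker\Tr_{K|\Qp}$ by $\Qp\kappa$.

The discrete module $Q=(\Cb)^\times/\mathcal U$ is an extension of the value group $\QQ\cdot v(\varpi)$ by $\Fb^\times$. Kummer theory gives
\[H^1(G_K,\Fb^\times)=K^\times\otimes\QQ/\ZZ[1/p]=\QQ/\ZZ[1/p],\]
and the connecting map from the value group is the natural projection. So $H^1(G_K,Q)=0$, and $Q^{G_K}$ is generated by $k_K^\times$ and $\varpi^{\ZZ[1/p]}$. It follows that $\Pic(K)=H^1(G_K,\mathcal U)/\ZZ[1/p]\kappa$. Finally $\Qp/\ZZ[1/p]=\Zp/\ZZ$.
\end{proof}

\subsection{The classification}

\begin{prop}\label{vanish}
If $0$ is not a weight of $W$, then $H^i(G_K,W)=0$ for all $i$.
\end{prop}
\begin{proof}
We use the cyclotomic tower. By \eqref{twoterm} only $i\leq1$ matters. By inflation-restriction we may enlarge $K$. So we may assume that $\Gamma_K=\gamma_0^{\Zp}$ and, by d\'evissage, that $W$ is a line. After applying a power of $\varphi$, Lemma \ref{decomp} gives $W=\Cb\otimes N$ for a $\Gamma_K$-module $N$ over $\EE_K$. We must show that $\gamma_0-1$ is bijective on $\widetilde N=\Et_K\otimes N$.

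Suppose that a nonzero $x\in\widetilde N$ satisfies $v(\gamma_0x/x-1)\geq p^m$. Then the cocycle $u_g=gx/x$ satisfies $v(u_g-1)\geq p^m$ for all $g$. So $(u^{1/p^m})^\sharp$ takes values in $1+p\OO_{\Cp}$. Its Sen weight is $p^{-m}\wt(W)$. Since $\wt(W)\neq0$, Lemma \ref{sen}(1) bounds $m$. Therefore $\gamma_0-1$ raises valuations by at most a constant. It is thus injective with closed image, both on $\widetilde N$ and on each $N_j=\EE_K^{1/p^j}\otimes N$.

The residue pairing identifies the Pontrjagin dual of the locally compact group $N_j$ with $N_j^*\otimes\Omega^1$, where $\Omega^1$ is the module of differentials of $\EE_K^{1/p^j}$. This module has the invariant basis $d\log\eps^{1/p^j}$. The dual module $N_j^*$ has no invariants, since its weight is nonzero. Hence $(\gamma_0-1)N_j$ is dense in $N_j$, and so equal to it. As $\bigcup N_j$ is dense in $\widetilde N$, the map $\gamma_0-1$ is surjective on $\widetilde N$.
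\end{proof}

\begin{thm}\label{class}
Let $W$ be a representation of $G_K$.
\begin{enumerate}
\item There is a unique decomposition $W=\bigoplus_\lambda W_\lambda$ such that $W_\lambda$ is stable under an open subgroup and has $\lambda$ as its only weight. It is functorial and compatible with tensor products, and $gW_\lambda=W_{g\lambda}$ for $g\in G_K$.
\item The representation $W$ is triangular if and only if its weights lie in $K$. In particular, if all weights are zero, then $W$ is a successive extension of lines $\langle s\rangle_K$.
\item The irreducible representations are the $\Ind_{K(\lambda)}^K\mathcal L$, where $\mathcal L\in\Pic(K(\lambda))$ has weight $\lambda$. The pair $(\lambda,\mathcal L)$ is unique up to conjugation by $G_K$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Over a finite extension $W$ is triangular. By Proposition \ref{vanish} there are no nonzero morphisms or extensions between representations without a common weight. This gives existence, uniqueness and functoriality. The other assertions follow from uniqueness.

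(2) The condition is clearly necessary. For the converse it suffices, by (1) and induction, to find a stable line when $W=W_\lambda\neq0$ with $\lambda\in K$. The number $\lambda$ is the weight of a line over some $K'$. So $\Tr_{K'|\Qp}\lambda=0$, and hence $\Tr_{K|\Qp}\lambda=0$. By Proposition \ref{pic} there is a line over $K$ of weight $-\lambda$. Twisting by it, we may assume $\lambda=0$.

Now $W$ contains a line $\langle s'\rangle_{K'}$. Since $\Zp/\ZZ$ is divisible, this is the restriction of some $\langle s\rangle_K$. So $W\otimes\langle-s\rangle_K$ has a nonzero vector with open stabilizer. Lemma \ref{smooth} provides a $G_K$-stable line.

(3) If $W$ is irreducible and $\lambda$ is one of its weights, then (1) gives $W=\Ind_{K(\lambda)}^KW_\lambda$ with $W_\lambda$ irreducible. By (2) the representation $W_\lambda$ is a line. Conversely, the weights of $\Ind_{K(\lambda)}^K\mathcal L$ are the conjugates of $\lambda$, each with multiplicity one. By (1) this representation is irreducible, and its $\lambda$-component is $\mathcal L$.
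\end{proof}

\begin{cor}\label{ranks}
In the cyclotomic tower there are irreducible $\Gamma_K$-modules over $\EE_K$ of every rank.
\end{cor}
\begin{proof}
Let $F|K$ have degree $r$. Choose $\lambda$ with $F=K(\lambda)$ and $\Tr_{F|\Qp}\lambda=0$, and a line over $F$ of weight $\lambda$. By Proposition \ref{pic} and Lemma \ref{decomp}, some $p^m$-th power of it comes from a module $N$ over $\EE_F$. Then $(\Ind_F^K(\Es\otimes N))^{H_K}$ has rank $r$. It is irreducible because its extension to $\Cb$ is.
\end{proof}

\subsection{Comparison with Sen weights}

Let $\theta_n\colon\OO_{\Cb}\to\OO_{\Cp}/p$ be the ring homomorphism $x\mapsto(x^{1/p^n})^\sharp\bmod p$.

\begin{thm}\label{limit}
There is a constant $C=C(K,r)$ with the following property. Let $W$ be a representation with weights $\lambda_1,\dots,\lambda_r$, and let $\mathcal W\subseteq W$ be a stable free $\OO_{\Cb}$-lattice. Let $n\geq0$, and let $T$ be a free $\OO_{\Cp}$-module of rank $r$ with a continuous semilinear $G_K$-action such that, equivariantly,
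\[T/p\cong\mathcal W\otimes_{\theta_n}\OO_{\Cp}/p.\]
Then the Sen weights $\mu_1,\dots,\mu_r$ of $T[1/p]$ can be ordered so that $|p^n\mu_i-\lambda_i|\leq Cp^{-n}$.
\end{thm}
\begin{proof}
By Lemma \ref{sen}(2) and Theorem \ref{class}(2), both $W$ and $T[1/p]$ are triangular over a finite extension $K'$ which depends only on $K$ and $r$. We may assume that $K'$ contains an element $z$ with $z^r=p$, and we restrict to $G_{K'}$.

Choose a basis of $\mathcal W$ in which the cocycle is upper triangular, with diagonal entries $u_i$ of weight $\lambda_i$. Lift it to a basis $(t_i)$ of $T$, and let $T'$ be the span of the $z^it_i$. In this new basis all off-diagonal entries of the cocycle are divisible by $z$. So $T'$ is stable and $T'/z\cong\bigoplus_i\mathcal L_i/z$. Here $\mathcal L_i$ is the $\OO_{\Cp}$-line with cocycle $(u_i^{1/p^n})^\sharp$, which has Sen weight $p^{-n}\lambda_i$.

The lattice $T'$ has a stable filtration whose graded pieces $S_1,\dots,S_r$ are free of rank one. The submodule $S_1/z$ projects isomorphically onto one of the $\mathcal L_i/z$. The quotient by it is then isomorphic to the sum of the others. By induction $S_i/z\cong\mathcal L_i/z$ after renumbering. Thus $S_i\otimes\mathcal L_i^{-1}$ has a cocycle with values in $1+z\OO_{\Cp}$. By Lemma \ref{sen}(1) its weight $\mu_i-p^{-n}\lambda_i$ is bounded in terms of $K$ and $r$.
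\end{proof}

For example, let $\mathcal M$ be a finite free module over $A_{\inf}=W(\OO_{\Cb})$ with a continuous semilinear $G_K$-action. The theorem applies to its specializations along $\theta\circ\varphi^{-n}$. Up to a bounded error, their Sen weights are therefore determined by $\Cb\otimes\mathcal M$.

\section{Lubin-Tate $\Gamma$-modules}

From now on $K_\infty|K$ is the Lubin-Tate tower, and $d=[L:\Qp]\geq2$.

\subsection{Iwasawa cohomology and rigidity}

\begin{prop}\label{iw}
Assume that $\Gamma_K\cong\Zp^d$ and that $K_\infty|K$ is totally ramified. Let $Z$ be a prime element of $\EE_K$. Then every $\Gamma_K$-module of rank one over $\EE_K$ has a cocycle $(gZ/Z)^s$ with $s\in\Zp$.
\end{prop}
\begin{proof}
The group $\Gamma=\Gamma_K$ is pro-$p$ and acts trivially on the residue field. So a continuous cocycle in $\EE_K^\times$ takes values in the group $U^1$ of principal units. It suffices to show that $H^1(\Gamma,A)=0$, where $A=U^1\times Z^{\Zp}$ is the $p$-adic completion of $\EE_K^\times$.

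By the theory of the field of norms and Kummer theory, $A=H^1_{\mathrm{Iw}}(K_\infty|K,\Zp(1))$. The only other nonzero Iwasawa cohomology group is $H^2_{\mathrm{Iw}}=\Zp$. We use the descent isomorphism
\[\mathbf R\Gamma_{\mathrm{Iw}}(K_\infty|K,\Zp(1))\otimes^{\mathbf L}_{\Zp[[\Gamma]]}\Zp\cong\mathbf R\Gamma(G_K,\Zp(1))\]
(cf.\ \cite[(8.4.8.1)]{Ne} and \cite[\S 5.2]{KV}). It gives an exact sequence
\[H_{d+1}(\Gamma,\Zp)\longrightarrow H_{d-1}(\Gamma,A)\longrightarrow H^{2-d}(G_K,\Zp(1)).\]
The left term vanishes because $\Gamma\cong\Zp^d$. The right term vanishes because $d\geq2$. By the self-duality of the Koszul complex, the middle term is $H^1(\Gamma,A)$.
\end{proof}

For $s\in\Zp$ let $\omega^s$ denote the $\Gamma_K$-module of rank one whose cocycle is the $s$-th power of the principal unit part of $g\omega/\omega$. Its extension to $\Cb$ has weight zero, since $s(g-1)\log\omega^\sharp$ is a coboundary.

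\begin{thm}\label{rigid}
Let $K|L$ be finite. Every irreducible $\Gamma_K$-module $M$ over $\EE_K$ has rank one, and $\Cb\otimes M$ has weight zero. For suitable $s\in\Zp$ and $f\geq1$, the module $M\otimes\omega^{-s}$ underlies an \'etale $(\varphi^f,\Gamma_K)$-module.
\end{thm}
\begin{proof}
By Theorem \ref{tri} and Lemma \ref{germ} there are $K'$ and $j$ such that $E''\otimes M$ contains a $\Gamma_{K'}$-stable line, where $E'=\EE_{K'}$ and $E''=(E')^{1/p^j}$. We enlarge $K'$ so that Proposition \ref{iw} applies to it.

Frobenius identifies $E''$ with $E'$. So the line has a cocycle $(gZ/Z)^{s'}$, where $Z$ is a prime element of $E''$. Write $\omega$ as $Z^e$ times a unit, and write $s'=n+es$ with $n\in\ZZ$ and $s\in\Zp$. The line is then isomorphic to $E''\otimes\omega^s$. Put $N=M\otimes\omega^{-s}$. We have shown that $E''\otimes N$ has a nonzero $\Gamma_{K'}$-invariant vector.

Next we remove the inseparable extension. As in \cite[\S 3.2]{BR2}, choose the coordinate of the Lubin-Tate group with logarithm $\sum_nX^{q^n}/\pi_L^n$, where $q=|k_L|$. Since $L\neq\Qp$, the derivative of this series is $1$ modulo $\pi_L$. So the derivation $\partial$ of $E'$ with respect to this coordinate commutes with the pro-$p$ group $\Gamma_{K'}$. The kernels of the $\partial^i$, for $0\leq i\leq p$, filter $E'$, and $\partial^{i-1}$ identifies the $i$-th graded piece equivariantly with $(E')^p$. It follows that $E''$, as a $\Gamma_{K'}$-module over $E'$, is a successive extension of copies of $E'$. Hence $E'\otimes N$ has a nonzero invariant vector.

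By Lemma \ref{smooth} there is a nonzero $x\in\Es\otimes N$ with open stabilizer such that $\Fb x$ is $G_K$-stable. By Galois descent $\Es x$ comes from a submodule of $N$ of rank one, which must be $N$. The cocycle of $x$ is trivial on an open subgroup, so the weight is zero. This cocycle takes its values in a finite field $\mathbb F_{p^f}$. Thus $ax\mapsto a^{p^f}x$ commutes with $G_K$ and defines an \'etale $\varphi^f$-structure on $N$.
\end{proof}

\subsection{Descent to the field of norms}

Let $R$ be the ring of sequences $x=(x_n)_{n\geq0}$ in $\Cb$ with relatively compact image. It is a Banach $\Cb$-algebra for $v(x)=\inf_nv(x_n)$. The sequences with finitely many values are dense in it. So the componentwise action of $G_K$ is continuous. It commutes with the ring endomorphism
\[\Phi(x)_n=x_{n+1}^p,\]
which satisfies $v(\Phi x)\geq pv(x)$.

For a closed subfield $F\subseteq\Cb$ let $R_F\subseteq R$ be the closed subring of sequences in $F$. If $F$ is a local field, then $R_F$ is the ring of all bounded sequences in $F$. We have $R^{H_K}=R_{\Et_K}$, and the union of the rings $R_{\EE_K^{1/p^m}}$ is dense in it.

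\begin{prop}\label{orbit}
Let $W$ be a $\Cb$-representation of $G_K$ of dimension $r$ whose weights are zero. There are a continuous cocycle $U\colon G_K\to\GL_r(R_{\EE_K^\cyc})$ and a matrix $P\in\GL_r(R_{\EE_K^\cyc})$ such that
\begin{equation}\label{comm}
U_g\,g(P)=P\,\Phi(U_g)\qquad\text{for all }g\in G_K.
\end{equation}
All components of $U$ are reduced, and the component of index $0$ is a cocycle of $W$.
\end{prop}
\begin{proof}
By Theorem \ref{class}(2), $W$ has an upper triangular cocycle $V$ with diagonal entries $(g\varpi/\varpi)^{s_i}$. Choose $c_0\geq0$ with $v(V_g)\geq-c_0$ for all $g$. Let $t_{i,m}$ be the integer with
\[2ip^m\leq t_{i,m}<(2i+1)p^m,\qquad t_{i,m}\equiv-s_i\pmod{p^m}.\]
Put $T_m=\mathrm{diag}(\varpi^{t_{i,m}})$ and $V^{(m)}_g=T_m^{-1}V_g\,g(T_m)$. The diagonal entries of $V^{(m)}_g$ lie in $\eps^{p^m\Zp}$. The other entries have valuation at least $p^mv(\varpi)-c_0$.

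For a large fixed $m$ and all $n\geq0$ put
\[U_n=\varphi^{-n}(V^{(m+n)}),\qquad P_n=\varphi^{-n}(T_{m+n}^{-1}T_{m+n+1}).\]
Then $v(U_{n,g}-1)\geq2c+2$ and $U_{n,g}\,g(P_n)=P_n\varphi(U_{n+1,g})$. The matrices $P_n$ and $P_n^{-1}$ are bounded independently of $n$.

By Lemma \ref{decomp}(1) there are changes of basis $B_n\in\GL_r(\OO_{\Cb})$ which make the $U_n$ reduced. We apply them and replace $P_n$ by $B_n^{-1}P_n\varphi(B_{n+1})$. The relation and the bounds on $P_n^{\pm1}$ persist. By Lemma \ref{decomp}(2) the $P_n$ now have entries in $\EE_K^\cyc$. So $U=(U_n)$ and $P=(P_n)$ have entries in $R_{\EE_K^\cyc}$, and so do their inverses.

The group $\Gamma_K^\cyc$ is topologically finitely generated. Modulo a given power of the maximal ideal of $\EE_K^\cyc$, there are therefore only finitely many reduced cocycles of rank $r$. Hence $U$ is continuous.
\end{proof}

By \eqref{comm}, the module $\mathbb W=R^r$ carries the commuting operators $x\mapsto U_g\,g(x)$ and $x\mapsto P\Phi(x)$. We denote the second one by $\Phi$ again. A change of basis $B$ replaces $P$ by $B^{-1}P\Phi(B)$. A \textbf{model} of $\mathbb W$ is the $R_{\EE_K}$-span of an $H_K$-invariant basis in which $P$ and all $U_g$ lie in $\GL_r(R_{\EE_K})$. Thus a model is an \'etale $(\Phi,\Gamma_K)$-module over $R_{\EE_K}$. Proposition \ref{orbit} provides a model for the cyclotomic tower.

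\begin{prop}\label{model}
The module $\mathbb W$ has a model for the Lubin-Tate tower.
\end{prop}
\begin{proof}
By Lemma \ref{almost}(1) for $S=R$, we may assume that $U$ is trivial on $H_K$. Then the $U_g$ have entries in $R_{\Et_K}$, and by \eqref{comm} so does $P$. Choose $h\geq0$ with $v(P^{\pm1})\geq-h$ and put $b=2h+1$. Note that $pt-2h\geq t+1$ for $t\geq b$. Write $R_m=R_{\EE_K^{1/p^m}}$.

Choose $m$ and $Q\in\Mat_r(R_m)$ with $v(P-Q)\geq b+h$. Then $Q\in\GL_r(R_m)$ and $v(Q^{\pm1})\geq-h$. The map $B\mapsto P\Phi(B)Q^{-1}$ is a contraction of the set of $B\in\Mat_r(R_{\Et_K})$ with $v(B-1)\geq b$. Its fixed point is a change of basis which turns $P$ into $Q$. So we may assume $P\in\GL_r(R_m)$.

As $G_K$ is compact, we can enlarge $m$ so that for every $g$ there is $Z\in\Mat_r(R_m)$ with $v(U_g-Z)\geq b$. By \eqref{comm},
\[v\big(U_g-P\Phi(Z)g(P)^{-1}\big)\geq v(U_g-Z)+1.\]
Iterating, we see that $U_g$ has entries in the closed subring $R_m$. Finally, the change of basis $P$ replaces $(U,P)$ by $(\Phi U,\Phi P)$. After $m$ such changes all entries lie in $R_{\EE_K}$.
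\end{proof}

\begin{thm}\label{descent}
A $\Cb$-representation $W$ of $G_K$ is of the form $\Cb\otimes_{\EE_K}M$, for a $\Gamma_K$-module $M$ over $\EE_K$, if and only if all its weights are zero.
\end{thm}
\begin{proof}
The condition is necessary by Theorem \ref{rigid}, applied to the constituents of $M$. If it holds, we take for $M$ the component of index $0$ of the model in Proposition \ref{model}.
\end{proof}

\begin{rem}
The proof of Proposition \ref{model} uses only the facts listed in \S\ref{sec:not}. So a representation of weight zero descends to the field of norms of every infinite, totally ramified $p$-adic Lie extension of $K$.
\end{rem}

\subsection{Description of Galois cohomology with $\Phi$}

\begin{thm}\label{herr}
Let $W$ be any $\Cb$-representation of $G_K$. Let $\mathbb W$ be the module attached above to its summand $W_0$, and let $\mathbb M$ be a Lubin-Tate model of $\mathbb W$. Then there is an isomorphism in the derived category of abelian groups
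\[C^\bullet(G_K,W)\simeq\mathcal C_\Phi^\bullet(\Gamma_K,\mathbb M).\]
\end{thm}
\begin{proof}
By Proposition \ref{vanish} we may assume $W=W_0$. We compare both sides with $\mathcal C_\Phi^\bullet(G_K,\mathbb W)$.

\textbf{Step 1: the Lubin-Tate side.} By Lemma \ref{almost}(2) this complex is quasi-isomorphic to $\mathcal C^\bullet_\Phi(\Gamma_K,\mathbb W^{H_K})$. Work in a basis of $\mathbb M$, and choose $h\geq0$ with $v(P)\geq-h$. Any $x\in\mathbb W^{H_K}$ can be written as $x'+x''$, with $x'\in R_m^r$ for some $m$ and $v(x'')\geq h+1$. Then $\Phi^jx'\in\mathbb M$ for $j\geq m$, and $v(\Phi^jx'')\geq h+1+j$.

So $\Phi^j$ tends to zero on $\mathbb W^{H_K}/\mathbb M$, uniformly on compact sets. The series $\sum_j\Phi^j$ therefore inverts $1-\Phi$ on continuous cochains with values in this quotient. Such cochains lift to $\mathbb W^{H_K}$ by successive approximation with locally constant ones. It follows that $\mathcal C^\bullet_\Phi(\Gamma_K,\mathbb M)\simeq\mathcal C^\bullet_\Phi(G_K,\mathbb W)$.

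\textbf{Step 2: the cyclotomic side.} Now work in the basis of Proposition \ref{orbit}. Let $\mathbb W^b\supseteq\mathbb W$ be the space of all bounded sequences in $(\Cb)^r$, with the operators given by the same formulas. For each of $\mathbb W$ and $\mathbb W^b$, the $H_K^\cyc$-invariants are the direct sum of $(R_{\EE_K^\cyc})^r$ and the subspace of sequences with entries in $Y$.

On this subspace the operator $U_\gamma\gamma-1=(\gamma-1)+(U_\gamma-1)\gamma$ is bijective, by Lemma \ref{traces} and the bound $v(U_\gamma-1)\geq c+1$. Since $\gamma$ is a power of $\gamma_0$, the action of $\gamma_0-1$ is bijective there as well. It remains so on $\Delta$-invariants. Put $N=(\mathbb W^b)^{H'}$. By \eqref{twoterm} we obtain
\[C^\bullet(G_K,\mathbb W)\simeq\big[N\xrightarrow{\gamma_0-1}N\big],\]
compatibly with $\Phi$.

The equation $(\Phi-1)x=y$ in $\mathbb W^b$ reads
\[x_{n+1}=\varphi^{-1}\big(P_n^{-1}(x_n+y_n)\big).\]
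For bounded $y$ and any $x_0\in W$ it has a unique solution. This solution is bounded, because $\varphi^{-1}$ divides valuations by $p$. If $y$ and $x_0$ are $H'$-invariant, so is $x$. Hence $\Phi-1$ is surjective on $N$ with kernel $W^{H'}$. A second application of \eqref{twoterm} gives $\mathcal C_\Phi^\bullet(G_K,\mathbb W)\simeq C^\bullet(G_K,W)$.
\end{proof}

Our descent theorem is a statement modulo $\pi_L$, whereas \cite{KV} works over the integral coefficient ring $\mathbf A_{K|L}$. Theorem \ref{descent} gives a necessary condition for descent to that ring. We have not proved that it is sufficient.

\begin{qes}
Let $\mathcal M$ be a finite free $W(\Cb)_L$-module with a continuous semilinear action of $G_K$, and suppose that the weights of $\mathcal M/\pi_L$ are zero. Does $\mathcal M$ descend to a $\Gamma_K$-module over $\mathbf A_{K|L}$?
\end{qes}

\end{document}
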